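\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{egs}[lem]{Examples}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Vcal}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{The Harris--Stankova inequality for families of $d$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

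\begin{document}
\begin{abstract}
We prove the slope inequality conjectured by Harris and Stankova for stable families of $d$-gonal curves not contained in the Maroni divisor, in every degree $d$ and for genus $g\geq d(d-1)/2$. The inequality is sharp, and it needs no hypothesis on the ramification or the monodromy. The main tool is the Hodge index theorem on the Galois closure of the family.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \textit{stable family} of genus $g\geq 2$ is a family $\pi\colon \mathcal{C}\to T$ of stable curves of genus $g$ over a smooth projective curve, with smooth general fiber. It has two basic invariants: the degree $\lambda$ of the Hodge bundle $\pi_*\omega_{\mathcal{C}/T}$, and the number $\delta$ of nodes in the fibers, where a node with local equation $xy=t^w$ is counted $w$ times. If the family is not isotrivial then $\lambda>0$, and the ratio $\delta/\lambda$ is called its \textit{slope}.

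This article is about the slope of families whose general fiber is a cover of the projective line of given degree. Let $C$ be a smooth curve of genus $g$ and let $f\colon C\to\proj^1$ have degree $d$. The trace map gives a splitting
\[f_*\Ocal_C=\Ocal\oplus E^\vee,\qquad E\simeq\bigoplus_{i=1}^{d-1}\Ocal(a_i),\qquad \sum_i a_i=g+d-1,\]
and $E$ is called the \textit{Tschirnhausen bundle} of $f$.

\begin{df}
The cover $f$ is \textit{balanced} if $|a_i-a_j|\leq 1$ for all $i,j$. A stable family is \textit{Maroni-general of degree $d$} if its geometric generic fiber is a balanced cover of $\proj^1$ of degree $d$.
\end{df}

When $g=u(d-1)$ for an integer $u$, being balanced means that $E\simeq \Ocal(u+1)^{\oplus (d-1)}$.

\begin{egs}\label{egs_basic}
\hfill

$\bullet$ The general cover of degree $d\geq 3$ and genus $g$ is balanced (\cite{Bal89}). When $d-1$ divides $g$, the unbalanced covers form a divisor in the Hurwitz space, the \textit{Maroni divisor} (see \cite{DP15}).

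$\bullet$ A smooth curve of bidegree $(d,u+1)$ on $\proj^1\times\proj^1$ has genus $g=u(d-1)$, and its projection of degree $d$ is balanced. A general pencil of such curves has $\lambda=g$ and $\delta=(6d-4)u+2d$, so its slope is
\[6+\frac{2}{d-1}+\frac{2d}{g}.\]
\end{egs}

\subsection{Motivation}
By the theorem of Cornalba--Harris and Xiao (\cite{CH88}, \cite{Xia87}), the slope is at most $8+4/g$, and only hyperelliptic families reach this value. Harris raised the problem of stratifying the moduli space by special linear series so that the successive strata carry smaller and smaller slopes.

Stankova carried out the trigonal step in \cite{Sta00}. She found that the value $7+6/g$ given by Examples \ref{egs_basic} is not an upper bound for all trigonal families, but that it is one under a Bogomolov semistability condition, which she related to the Maroni divisor. For arbitrary $d$, the conjecture of Harris and Stankova (\cite[Section 13]{Sta00}) says that the pencils of Examples \ref{egs_basic} have the largest slope among $d$-gonal families not contained in a certain divisor. We consider it in the precise form in which this divisor is the Maroni divisor.

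\begin{question}[Harris--Stankova]\label{quest_HS}
Suppose that $d-1$ divides $g$. Does every Maroni-general stable family of degree $d$ and genus $g$ satisfy
\begin{equation}\label{eq_HS}
\delta\leq\Big(6+\frac{2}{d-1}+\frac{2d}{g}\Big)\lambda\ ?
\end{equation}
\end{question}

By the relation $12\lambda=\omega_{\mathcal{C}/T}^2+\delta$, an equivalent form of (\ref{eq_HS}) is
\[\omega_{\mathcal{C}/T}^2\geq\Big(6-\frac{2}{d-1}-\frac{2d}{g}\Big)\lambda .\]

For $d=3$ the answer is positive, and Barja and Stoppino proved this second form even for fibrations that are not semistable (\cite{BS09}). Beorchia and Zucconi bounded the slope of a large class of tetragonal families by means of Bogomolov-type inequalities (\cite{BZ12}; see also \cite{BZ18}). Patel computed the largest slope of a family through a general cover for $d=4$, $g\equiv 3 \pmod 6$ and for $d=5$, $g\equiv 16\pmod{20}$ (\cite{Pat15}). His bounds are smaller than (\ref{eq_HS}), because he also discards the families lying in a second divisor, along which the Casnati--Ekedahl bundle of quadrics is unbalanced. To our knowledge, Question \ref{quest_HS} was open for every $d\geq 5$.

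The difficulty is that for $d\geq 4$ the Chern classes of the Tschirnhausen bundle of a family no longer determine $\delta$. The second Chern class of the bundle of quadrics (\cite{CE96}) enters as well. That bundle is unstable for the curves on $\proj^1\times\proj^1$, which are exactly the expected extremal examples.

\subsection{Main results}
Our first result answers Question \ref{quest_HS} in every degree, outside an explicit range of small genera.

\begin{thm}\label{thm_main}
Let $d\geq 3$, and let $g\geq d(d-1)/2$ be a multiple of $d-1$. Then every Maroni-general stable family of degree $d$ and genus $g$ satisfies
\[\delta\leq\Big(6+\frac{2}{d-1}+\frac{2d}{g}\Big)\lambda .\]
\end{thm}

The bound is attained for all such $d$ and $g$, by Examples \ref{egs_basic}. The generic cover may have any ramification and any monodromy group, and the singular fibers are arbitrary stable curves. The range of genera contains the range $g>(d-1)^2$, in which the Castelnuovo--Severi inequality makes a primitive pencil of degree $d$ unique.

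\begin{rmk}
For $g=d-1$, inequality (\ref{eq_HS}) is that of Cornalba--Harris and Xiao. Thus the cases of Question \ref{quest_HS} that we do not settle are $g=u(d-1)$ with $2\leq u<d/2$. There are finitely many of them for each $d$, and none for $d\leq 4$.
\end{rmk}

When $d-1$ does not divide $g$, inequality (\ref{eq_HS}) can fail. Deopurkar and Patel showed that in odd genus the trigonal locus is swept out by families of slope $7+20/(3g+1)$ (\cite{DP13}), and this exceeds $7+6/g$ for $g\geq5$. Our second result shows that the excess is at most $8/g$, whatever the degree.

\begin{thm}\label{thm_all_genera}
Let $d\geq 3$ and $g\geq d(d-1)/2$. Consider a stable family of genus $g$ whose geometric generic fiber is a balanced cover of $\proj^1$ of degree $d$ with doubly transitive monodromy group, for instance a balanced simply branched cover. Then
\[\delta\leq\Big(6+\frac{2}{d-1}+\frac{2d+8}{g}\Big)\lambda .\]
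\end{thm}

We replace Bogomolov's inequality for the bundle of quadrics by a negativity property of the Galois closure. On the Galois closure, each pair of sheets comes together along a divisor. We project this collection of divisors to the representation of $S_d$ with partition $(d-2,2)$, the same representation that governs the bundle of quadrics in \cite{CVZ23}. Under the hypothesis of either theorem the projection has degree zero on the fibers, so the Hodge index theorem applies to it.

The ramification curves of Galois closures of generic projections were studied by Moishezon and Teicher (\cite{MT87}). The idea of applying the Hodge index theorem to ramification curves on a fiber product of covers is found in Kulikov's work on Chisini's conjecture (\cite{Kul99}).

\subsection{Overview}
In Section \ref{sec_admissible} we pass to a family of admissible covers and relate $\lambda$ and $\delta$ to sums of local terms.

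In Section \ref{sec_galois} we prove the inequality coming from the Galois closure.

In Section \ref{sec_hodge} we bound $\lambda$ from above, using that the Tschirnhausen bundle is balanced.

In Section \ref{sec_proofs} we estimate the contribution of every possible degeneration, and deduce Theorems \ref{thm_main} and \ref{thm_all_genera}.

\subsection{Conventions}
We work over $\C$. Our surfaces have cyclic quotient singularities, so intersection numbers of Weil divisors are defined in $\Q$. Numerical equivalence is written $\equiv$. For a surface $S$ fibered over $T$, we write $\pi$ for the projection, $F$ for the class of a fiber, and $\omega_S$ for the \emph{relative} dualizing sheaf. The \textit{thickness} of a node $xy=t^w$ is $w$. We always assume $d\geq3$ and put
\[r:=d-1,\qquad u:=g/r,\qquad b:=2g+2r=2r(u+1).\]

\section{Invariants of a family of admissible covers}\label{sec_admissible}

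Fix a stable family whose geometric generic fiber is a cover of $\proj^1$ of degree $d$. Let $G\subset S_d$ be its monodromy group and $G_1\subset G$ the stabilizer of $1$. A finite base change multiplies $\lambda$ and $\delta$ by its degree, so we make such base changes freely.

\subsection{The admissible model}
The space of admissible $G$-covers is proper (\cite{HM82}, \cite{ACV03}). Hence, after a base change, the generic cover and its Galois closure extend to finite morphisms of normal projective surfaces over $T$,
\[Z\longrightarrow X\xrightarrow{\ f\ } P,\]
with composition $\varphi\colon Z\to P$ and with the following properties.
\begin{enumerate}[(a)]
\item The three surfaces are families of connected nodal curves with smooth general fiber. The fibers of $P$ have genus zero, and the stable model of $X$ is the given family.
\item The group $G$ acts faithfully on $Z$, with $P=Z/G$ and $X=Z/G_1$.
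\item Outside the nodes of the fibers, $\varphi$ and $f$ are branched along pairwise disjoint sections of $P$ which avoid the nodes. We call these the \textit{branch sections}. Their preimages in $Z$ and $X$ are disjoint unions of sections, along which the maps have the form $z\mapsto z^m$.
\item The nodes in $Z$ and $X$ are exactly the points above the nodes in $P$. Above a node $xy=t^w$, the maps have the form $x=x'^m$, $y=y'^m$, with $x'y'=t^{w/m}$.
\end{enumerate}
In particular $\omega_X=f^*\omega_P+R$, where $R$ is the closure of the ramification divisor of the generic fiber. The branch divisor $B:=f_*R$ has degree $b$ on the fibers, and its coefficients are at most $r$.

In each singular fiber of $P$, choose a component that minimizes the sum of its distances, in the dual tree, to the $b$ points of $B$ counted with multiplicity. Call it the \textit{root}. A node $e$ of the fiber, of thickness $w_e$, cuts the fiber in two parts. Let $\Theta_e$ be the part that does not contain the root, and put $j_e:=B\cdot\Theta_e$. Then
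\begin{equation}\label{eq_root}
j_e\leq b/2=r(u+1),
\end{equation}
since otherwise moving the root one step towards $\Theta_e$ would decrease the sum.

Two of the curves $\Theta_e$ are either disjoint or nested, and
\[\Theta_e^2=-1/w_e,\qquad \Theta_e\cdot\Theta_{e'}=0\ \text{ for } e\neq e',\qquad \omega_P\cdot\Theta_e=-1.\]
For the middle equality when $\Theta_{e'}\subset\Theta_e$, note that $\Theta_{e'}$ does not meet the part of the fiber complementary to $\Theta_e$.

Let $\rho\colon P\to P_0$ contract all the curves $\Theta_e$, so that $P_0$ is a $\proj^1$-bundle over $T$. Put $h:=-\frac12\rho^*\omega_{P_0}$ and $\beta:=B\cdot h$. Then $h^2=0$, $h\cdot F=1$, and
\begin{equation}\label{eq_classes}
\omega_P\equiv-2h+\sum_{\text{nodes}}w_e\Theta_e,\qquad B\equiv bh+\beta F-\sum_{\text{nodes}}j_ew_e\Theta_e .
\end{equation}

\subsection{Local terms}
It is convenient to treat nodes and branch sections together. Let $I$ be the set of all nodes of fibers of $P$ and all branch sections. For a branch section $e$, let $w_e$ be its self-intersection and $j_e$ its coefficient in $B$.

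\begin{df}\label{def_piece}
A \textit{piece} above $e\in I$ is a connected component $Y$ of $f^{-1}(\Theta_e)$ if $e$ is a node, and of $f^{-1}(e)$ if $e$ is a branch section. We attach to it an integer $n$, a partition $(m_1,\dots,m_\ell)$ of $n$, and an integer $j$.

$\bullet$ If $e$ is a node, then $n$ is the degree of $Y\to\Theta_e$, the $m_i$ are the local degrees at the points of $Y$ above $e$, and $j=R\cdot Y$.

$\bullet$ If $e$ is a branch section, then $n$ is the ramification index along $Y$, the partition is $(n)$, and $j=n-1$.

In both cases we put
\[s:=\sum_i\Big(m_i-\frac1{m_i}\Big),\qquad q:=\frac{d-2n}{n(n-1)}\,j^2,\qquad \varepsilon:=\begin{cases}0&\text{if } j=n-1,\\ \sum_i 1/m_i&\text{otherwise,}\end{cases}\]
with the convention that $q=0$ if $n=1$.
\end{df}

The numbers $n$ of the pieces above $e$ add up to $d$, and the numbers $j$ add up to $j_e$. For a piece above a node, computing $\omega_X\cdot Y$ in two ways gives
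\begin{equation}\label{eq_RH}
j-(n-1)=2p_a(Y)+\ell-1\geq 0.
\end{equation}
So $j=n-1$ exactly when $Y$ is a rational tail of its fiber, that is, a subcurve of genus zero attached at a single point. This is always the case when $n=1$.

For a function $\psi$ on the set of pieces, we write
\[\langle\psi\rangle:=\sum_{e\in I}w_e\sum_{Y\text{ above }e}\psi(Y).\]
The second formula below is a form of the known expression for the Hodge class on Hurwitz spaces (\cite{KKZ11}, \cite{GK11}). We include its short proof.

\begin{lem}\label{lem_invariants}
We have:
\begin{enumerate}
\item $\langle j\rangle=2\beta$ and $\sum_{e\in I}w_ej_e^2=2b\beta$;
\item $\langle s\rangle=-12\lambda$;
\item $\langle\varepsilon\rangle\geq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The branch sections are disjoint, and $\omega_P\cdot e=-w_e$ for each of them by adjunction. By (\ref{eq_classes}),
\[\sum_{\text{sections}}w_ej_e=-\omega_P\cdot B=2\beta-\sum_{\text{nodes}}w_ej_e,\qquad \sum_{\text{sections}}w_ej_e^2=B^2=2b\beta-\sum_{\text{nodes}}w_ej_e^2 .\]
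This proves (1).

Let $\delta_X$ be the sum of the thicknesses of the nodes in $X$. Mumford's formula gives
\[12\lambda=\omega_X^2+\delta_X=\big(2\,\omega_P\cdot B+R^2\big)+\big(d\,\omega_P^2+\delta_X\big).\]
A piece above a branch section $e$ has self-intersection $w_e/n$. Its contribution to the first bracket is therefore
\[-2(n-1)w_e+(n-1)^2w_e/n=-(n-1/n)\,w_e.\]
We have $\omega_P^2=-\sum_{\text{nodes}}w_e$, and a point of local degree $m$ above a node $e$ has thickness $w_e/m$. So the node $e$ contributes $-w_e\sum(m-1/m)$ to the second bracket, where the sum runs over all the points above $e$. This proves (2).

In passing from $X$ to its stable model, the nodes on rational tails disappear, and the contraction of a chain of rational curves preserves the total thickness. Now $\langle\varepsilon\rangle$ is obtained from $\delta_X$ by omitting only nodes at which a rational tail is attached. This proves (3).
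\end{proof}

\section{Negativity of ramification on the Galois closure}\label{sec_galois}

The goal of this section is the following inequality.

\begin{prop}\label{prop_galois}
Assume that one of the following holds:
\begin{enumerate}[(i)]
\item $r$ divides $g$ and the generic cover is balanced;
\item $G$ is doubly transitive.
\end{enumerate}
Then $\langle q\rangle\leq-4(u+1)\beta$.
\end{prop}

\subsection{The representation on pairs}
Let $W$ be the real vector space with an orthonormal basis indexed by the two-element subsets $\{a,a'\}$ of $\{1,\dots,d\}$. Let $V\subset W$ be the orthogonal complement of the image of
\[\iota\colon\R^d\to W,\qquad \iota(x)_{\{a,a'\}}=x_a+x_{a'},\]
and let $\pr\colon W\to V$ be the orthogonal projection. It commutes with the action of $S_d$, and it kills the vectors whose coordinates are all equal. (For $d=3$ we have $V=0$, and what follows remains valid.)

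\begin{lem}\label{lem_norm}
Divide $\{1,\dots,d\}$ into blocks of sizes $n_i$. Let $v\in W$ be supported on the pairs contained in a block, and let $j_i$ be the sum of its coordinates on the pairs in the $i$-th block. Then
\[\frac{(d-1)(d-2)}{2}\,\|\pr v\|^2\ \geq\ r\sum_{n_i\geq2}\frac{d-2n_i}{n_i(n_i-1)}\,j_i^2+\Big(\sum_i j_i\Big)^2,\]
with equality if the coordinates of $v$ are constant on each block.
\end{lem}

\begin{proof}
Averaging $v$ over $\prod_i S_{n_i}$ preserves the $j_i$ and does not increase $\|\pr v\|$. So it is enough to prove equality when $v$ is constant on each block. In that case $\|v\|^2=\sum 2j_i^2/(n_i(n_i-1))$, and the vector $\iota^{t}v\in\R^d$ has coordinates $2j_i/n_i$ on the $i$-th block.

Let $J$ be the $d\times d$ matrix with all entries $1$. Then $\iota^t\iota=(d-2)\,\mathrm{Id}+J$, with inverse $\frac1{d-2}\big(\mathrm{Id}-\frac{1}{2r}J\big)$. Hence
\[\|v\|^2-\|\pr v\|^2=\frac1{d-2}\Big(\sum_i\frac{4j_i^2}{n_i}-\frac2r\Big(\sum_i j_i\Big)^2\Big).\]
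The claim follows from the identity $\frac{2(d-2)}{n(n-1)}-\frac4n=\frac{2(d-2n)}{n(n-1)}$.
\end{proof}

\subsection{The coincidence divisor}
Let $\tau\subset Z$ be a section lying above a branch section. Its stabilizer $G_\tau\subset G$ is cyclic. Define $v_\tau\in W$ by
\[(v_\tau)_{\{a,a'\}}:=\begin{cases}2/n&\text{if $a$ and $a'$ lie in the same $G_\tau$-orbit, of size $n$,}\\0&\text{if they lie in different orbits.}\end{cases}\]
The coordinates of $v_\tau$ on an orbit of size $n$ add up to $n-1$. Moreover $v_{\gamma\tau}=\gamma v_\tau$ for $\gamma\in G$. We consider the following divisor on $Z$ with coefficients in $W$:
\[D:=\sum_\tau|G_\tau|\;\tau\otimes v_\tau .\]

\begin{lem}\label{lem_degree_zero}
Under either hypothesis of Proposition \ref{prop_galois}, all the coordinates of $D\cdot F\in W$ are equal. In particular $(\pr D)\cdot F=0$.
\end{lem}

\begin{proof}
The vector $D\cdot F$ is $G$-invariant, which settles case (ii).

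Assume (i), and let $\widetilde C\to C\to\proj^1$ be a general fiber of $Z\to X\to P$. For $a\in\{1,\dots,d\}$, let $p_a\colon\widetilde C\to C$ be an element of $G$ sending $a$ to $1$, followed by the quotient map. It does not depend on the chosen element, and it has degree $|G_1|$.

Let $a\neq a'$ and $z\in\widetilde C$. Then $p_a(z)=p_{a'}(z)$ if and only if some $\gamma$ in the stabilizer $G_z$ sends $a$ to $a'$, and in that case $p_{a'}=p_a\circ\gamma^{-1}$. Let $n$ be the size of the orbit $G_za$, and let $x$ be a local coordinate at $z$ that linearizes $G_z$. In a suitable coordinate on $C$, the two maps are $x^{|G_z|/n}$ and $\zeta x^{|G_z|/n}$, for a root of unity $\zeta\neq1$. So they coincide to order $|G_z|/n$. It follows that
\[(D\cdot F)_{\{a,a'\}}=2\deg\,(p_a,p_{a'})^*\Delta_C,\]
where $\Delta_C\subset C\times C$ is the diagonal.

Put $A:=(p_{a'})_*p_a^*$. By the Lefschetz formula for correspondences,
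\[\deg\,(p_a,p_{a'})^*\Delta_C=2|G_1|-2\operatorname{Re}\tr\big(A\mid H^1(C,\Ocal_C)\big).\]
Since $p_a$ and $p_{a'}$ are maps over $\proj^1$, the operator $A$ comes from an endomorphism of the vector bundle $f_*\Ocal_C$. This endomorphism has trace zero, because the correspondence has no fixed point in a general fiber of $f$. It acts on the summand $\Ocal$ as multiplication by $|G_1|$. On the quotient
\[E^\vee\simeq\Ocal(-u-1)\otimes\C^{r}\]
it is therefore given by a constant matrix of trace $-|G_1|$. As $h^1(\Ocal(-u-1))=u$, the trace of $A$ on $H^1(C,\Ocal_C)=H^1(\proj^1,E^\vee)$ is $-u|G_1|$. Hence every coordinate of $D\cdot F$ equals $4(u+1)|G_1|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_galois}]
Let $e$ be a node, let $\Gamma$ be a connected component of $\varphi^{-1}(\Theta_e)$, and let $G_\Gamma\subset G$ be its stabilizer. The divisor $\varphi^*\Theta_e$ is reduced, and it is the disjoint union of the $|G|/|G_\Gamma|$ translates of $\Gamma$. Thus
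\[\Gamma^2=-|G_\Gamma|/w_e .\]
As $e$ and $\Gamma$ vary, the curves $\Gamma$ are pairwise orthogonal. Indeed, two of them are disjoint or nested, and if $\Gamma'\subsetneq\Gamma$ then $\Gamma'$ does not meet the part of the fiber complementary to $\Gamma$.

We intersect divisors with coefficients in $V$ by means of the scalar product of $V$. By Lemma \ref{lem_degree_zero}, the divisor
\[D':=\pr D-\sum_\Gamma\Gamma\otimes\frac{(\pr D)\cdot\Gamma}{\Gamma^2}\]
is orthogonal to $F$. Apply the Hodge index theorem to its coordinates in an orthonormal basis of $V$. This gives
\begin{equation}\label{eq_index}
0\geq D'^2=(\pr D)^2-\sum_\Gamma\frac{\|(\pr D)\cdot\Gamma\|^2}{\Gamma^2}.
\end{equation}

For a branch section $e$, choose a section $\tau$ above it and put $v_e:=v_\tau$. For a node $e$, choose a curve $\Gamma$ above $\Theta_e$ and put $v_e:=(D\cdot\Gamma)/|G_\Gamma|$. Other choices change $v_e$ by an element of $G$, so they do not change $\|\pr v_e\|$. The sections $\tau$ are disjoint, and those above a branch section $e$ satisfy $\sum_\tau|G_\tau|^2\tau^2=(\varphi^*e)^2=|G|\,w_e$. Dividing (\ref{eq_index}) by $|G|$, we obtain
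\begin{equation}\label{eq_index_local}
\sum_{e\in I}w_e\|\pr v_e\|^2\leq0 .
\end{equation}

We now compare each term with Lemma \ref{lem_norm}. If $e$ is a branch section, the pieces above $e$ correspond to the orbits of $G_\tau$. The vector $v_e$ is constant on each orbit, with sum $n-1=j$. So Lemma \ref{lem_norm} holds with equality, and the sign of $w_e$ does not matter.

If $e$ is a node, the pieces $Y$ above $e$ correspond to the orbits of $G_\Gamma$ on $\{1,\dots,d\}$, and the orbit of $Y$ has size $n(Y)$. Above each branch section meeting $\Theta_e$ there are $|G_\Gamma|/|G_\tau|$ sections $\tau$ meeting $\Gamma$. They are permuted transitively by $G_\Gamma$, and they satisfy $G_\tau\subset G_\Gamma$. Thus $v_e$ is the sum, over these branch sections, of the $G_\Gamma$-averages of the $v_\tau$. It is supported on the pairs contained in a $G_\Gamma$-orbit, and its coordinates on the orbit of $Y$ add up to $R\cdot Y=j(Y)$. So Lemma \ref{lem_norm} applies, and here $w_e>0$.

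Therefore (\ref{eq_index_local}) implies
\[r\langle q\rangle+\sum_{e\in I}w_ej_e^2\leq0 .\]
By Lemma \ref{lem_invariants}, the last sum is $2b\beta=4r(u+1)\beta$.
\end{proof}

\section{An upper bound for the degree of the Hodge bundle}\label{sec_hodge}

When $r$ divides $g$, the inequality of this section says that an effective extension of the Maroni divisor has nonnegative degree on $T$. The device of improving it by twisting with components of the singular fibers is taken from van der Geer and Kouvidakis (\cite{GK17}).

For each node $e$, put
\[x_e:=\Big\lfloor\frac{j_e}{2r}\Big\rfloor,\qquad \Phi_e:=x_e\big(j_e-r(x_e+1)\big),\qquad\text{and let}\qquad \Phi:=\sum_{\text{nodes}}w_e\Phi_e .\]
Writing $j_e=2r(x_e+t)$ with $0\leq t<1$, we have $\Phi_e=rx_e(x_e+2t-1)$ and $j_e(j_e-2r)=4r\big(\Phi_e-rt(1-t)\big)$. Hence
\begin{equation}\label{eq_Phi}
\Phi_e\geq0\qquad\text{and}\qquad 4r\,\Phi_e\geq j_e(j_e-2r).
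\end{equation}

\begin{prop}\label{prop_hodge}
Suppose that the generic cover is balanced, and let $k:=\lceil u\rceil$. Then
\[2\lambda+\Phi\leq\frac{k^2}{u}\,\beta .\]
\end{prop}

The next lemma is needed only when $u$ is not an integer.

\begin{lem}\label{lem_nef}
The class $H:=h+\frac{\beta}{2g}F$ is nef.
\end{lem}

\begin{proof}
We work on the ruled surface $P_0$, where $\rho_*B\equiv bh+\beta F$. If $P_0$ has no curve of negative self-intersection, then $h$ is nef and $\beta=B\cdot h\geq0$, so $H$ is nef.

Otherwise there is a section $\Sigma\equiv h-y_0F$ with $y_0>0$, and the nef cone is spanned by $F$ and $h+y_0F$ (\cite[Section 1.5.A]{Laz04}). Let $m\leq r$ be the coefficient of $\Sigma$ in $\rho_*B$. Then
\[0\leq(\rho_*B-m\Sigma)\cdot\Sigma=\beta-(b-2m)y_0\leq\beta-2g\,y_0 ,\]
so $H$ is again nef.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_hodge}]
Choose a divisor $N_0$ on $P_0$ of degree $k$ on the fibers. The divisors $w_e\Theta_e$ are Cartier, and hence so is
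\[N:=\rho^*N_0-\sum_{\text{nodes}}x_ew_e\Theta_e\ \equiv\ kh+yF-\sum_{\text{nodes}}x_ew_e\Theta_e,\]
where $y\in\Q$. By (\ref{eq_classes}), with all sums taken over the nodes,
\[N^2=2ky-\sum w_ex_e^2,\qquad N\cdot\omega_P=-2y+\sum w_ex_e,\]
\[N\cdot B=k\beta+by-\sum w_ex_ej_e .\]

Write $f_*\Ocal_X=\Ocal_P\oplus\Kcal$, where $\Kcal$ is the kernel of the trace. We have $\deg R\pi_*\Ocal_X=\lambda$ and $\deg R\pi_*\Ocal_P=0$. Subtracting the Riemann--Roch formula for $N$ on $P$ from the one for $f^*N$ on $X$, we get
\begin{align*}
\deg R\pi_*\Kcal(N)&=\lambda+\frac r2\,N\cdot(N-\omega_P)-\frac12\,N\cdot B\\
&=\lambda+(rk-g)\,y-\frac{k\beta}2+\frac\Phi2 .
\end{align*}
The restriction of $\Kcal(N)$ to a general fiber is $\bigoplus\Ocal(k-a_i)$. Since the cover is balanced, $a_i\leq k+1$ for all $i$. So $R^1\pi_*\Kcal(N)$ is a torsion sheaf, and $\Vcal:=\pi_*\Kcal(N)$ is a vector bundle of rank $rk-g$. It follows that
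\begin{equation}\label{eq_RR}
\lambda+(rk-g)\,y-\frac{k\beta}2+\frac\Phi2\ \leq\ \deg\Vcal .
\end{equation}
If $u$ is an integer, then $rk=g$ and $\Vcal=0$, and we are done.

In general, let $T'\to T$ be a finite map of smooth curves, and let $\Lcal$ be a line subbundle of the pull-back of $\Vcal$. It defines a nonzero section of the pull-back of $f^*\Ocal(N)\otimes\Lcal^{-1}$ to the integral surface $X\times_TT'$. Intersecting its zero divisor with the pull-back of the nef class $H$ gives
\[\deg\Lcal\leq(N\cdot H)\deg(T'/T).\]
By the Barton--Kleiman criterion, the twist of $\Vcal^\vee$ by a $\Q$-divisor of degree $N\cdot H$ is nef, and so it has nonnegative degree (\cite[Chapter 6]{Laz04}). Thus
\[\deg\Vcal\leq(rk-g)\,N\cdot H=(rk-g)\Big(y+\frac{k\beta}{2g}\Big).\]
Substituting in (\ref{eq_RR}) gives $2\lambda+\Phi\leq rk^2\beta/g=k^2\beta/u$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_all_genera}}\label{sec_proofs}

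For a piece $Y$, with the notation of Definition \ref{def_piece}, put
\[\Psi(Y):=(d+2)j+q-ds-2r\varepsilon .\]
The previous sections bound $\langle\Psi\rangle$ from above. We first bound it from below, one piece at a time, and then compare the two bounds.

\subsection{The contribution of a piece}

\begin{lem}\label{lem_local}
Let $Y$ be a piece.
\begin{enumerate}
\item If $j=n-1$, then $\Psi(Y)=0$.
\item If $j\leq dr$, then $\Psi(Y)\geq0$.
\item If $j>dr$, then $\Psi(Y)\geq-(j-2r)(j-dr)/r$.
\end{enumerate}
\end{lem}

\begin{proof}
If $j=n-1$, then $\ell=1$, $s=n-1/n$ and $\varepsilon=0$. So
\[\Psi(Y)=\frac{n-1}{n}\big((d+2)n+(d-2n)-d(n+1)\big)=0 .\]
From now on we assume $j\geq n$. Then $2\leq n\leq d$ and $s=n-\varepsilon$. With $c:=\frac{d-2n}{n(n-1)}$, we have
\begin{equation}\label{eq_Psi}
\Psi(Y)=(d+2)j+cj^2-dn-(d-2)\varepsilon .
\end{equation}

Suppose first that $j\leq2n-2$, and put $t:=j-n+1$. Then $1\leq t\leq n-1$, and $\ell-1\leq t$ by (\ref{eq_RH}). Among the partitions of $n$ with $\ell$ parts, $\sum1/m_i$ is largest for $(1,\dots,1,n-\ell+1)$, by convexity. Since $t(n-t)\geq n-1$, we get
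\[\varepsilon\leq\ell-1+\frac1{n-\ell+1}\leq t+\frac1{n-t}\leq\frac{tn}{n-1}.\]
Substituting this in (\ref{eq_Psi}) and using $j=n-1+t$ gives
\begin{equation}\label{eq_small_j}
\Psi(Y)\geq(d+2)j+cj^2-dn-\frac{(d-2)tn}{n-1}=\frac{(t-1)(dj-2nt)}{n(n-1)}\geq0,
\end{equation}
because $d\geq n$ and $j\geq2t$.

Suppose now that $j\geq2n-2$. As $\varepsilon\leq n$, we have $\Psi(Y)\geq Q(j)$, where
\[Q(x):=(d+2)x+cx^2-2rn .\]
The identity in (\ref{eq_small_j}), for $t=n-1$, shows that $Q(2n-2)\geq0$. Moreover $c\geq-1/r$, since
\[r(d-2n)+n(n-1)=(d-n)(d-n-1)\geq0 .\]
Therefore
\begin{align*}
\Psi(Y)\geq Q(j)-Q(2n-2)&=(j-2n+2)\Big(d+\frac{2(d-n)}n+cj\Big)\\
&\geq(j-2n+2)\Big(d-\frac jr+\frac{2(d-n)}n\Big).
\end{align*}
This is nonnegative if $j\leq dr$, which completes the proof of (2).

If $j>dr$, then in particular $j\geq 2n-2$. The last expression equals
\[(j-2r)\Big(d-\frac jr\Big)+2(d-n)\Big(d-2+\frac{j+2}n-\frac jr\Big).\]
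The second summand is zero if $n=d$ and positive if $n\leq r$. This proves (3).
\end{proof}

\begin{cor}\label{cor_local}
Let $\theta$ be a real number such that
\begin{equation}\label{eq_theta}
\theta\geq0\qquad\text{and}\qquad\theta\geq2-\frac{2d}{u+1}.
\end{equation}
Then $\langle\Psi\rangle\geq-2\theta\,\Phi$.
\end{cor}

\begin{proof}
By Lemma \ref{lem_local}(1), the branch sections contribute nothing to $\langle\Psi\rangle$. Nodes have positive thickness, so it suffices to show that $\sum_Y\Psi(Y)\geq-2\theta\,\Phi_e$ for each node $e$, where $Y$ runs over the pieces above $e$.

If all these pieces have $j\leq dr$, this follows from Lemma \ref{lem_local}(2) and (\ref{eq_Phi}). Otherwise, consider a piece with $j>dr$. By (\ref{eq_root}) we have $j\leq r(u+1)$, so
\[\frac{j-dr}{j}\leq1-\frac d{u+1}\leq\frac\theta2 .\]
By Lemma \ref{lem_local}(3),
\[\Psi(Y)\geq-\frac\theta{2r}\,j(j-2r)\geq-\frac\theta{2r}\,j(j_e-2r).\]
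The other pieces have $\Psi(Y)\geq0$, and $j_e>2r$. Summing over all pieces and using (\ref{eq_Phi}), we obtain
\[\sum_Y\Psi(Y)\geq-\frac\theta{2r}\,j_e(j_e-2r)\geq-2\theta\,\Phi_e .\qedhere\]
\end{proof}

\subsection{The slope inequalities}
Both theorems follow from the next statement.

\begin{prop}\label{prop_final}
Under the hypotheses of Theorem \ref{thm_main} or of Theorem \ref{thm_all_genera}, put
\[u':=\frac{\lceil u\rceil^2}{u},\qquad\theta:=\frac{2u-d}{u'} .\]
Then $r\delta\leq(6d-2\theta)\lambda$.
\end{prop}

\begin{proof}
We first check that $\theta$ satisfies (\ref{eq_theta}). The hypothesis $g\geq d(d-1)/2$ says that $u\geq d/2$, that is, $\theta\geq0$. Put $\eta:=u'-u$. Since $0\leq\lceil u\rceil-u\leq1-1/r$ and $u>r/2$, we have
\begin{equation}\label{eq_eta}
0\leq\eta=(\lceil u\rceil-u)\Big(2+\frac{\lceil u\rceil-u}{u}\Big)\leq2-\frac2{r^2}\leq\min\Big(2,\frac d2\Big).
\end{equation}
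After clearing denominators, the second condition in (\ref{eq_theta}) becomes
\[d(u-1)\geq2\eta\,(u+1-d).\]
This holds because $0\leq2\eta\leq d$, $u>1$ and $u+1-d\leq u-1$.

By Lemma \ref{lem_invariants} and Proposition \ref{prop_galois},
\[\langle\Psi\rangle\leq2(d+2)\beta-4(u+1)\beta+12d\lambda-2r\delta=12d\lambda-2(2u-d)\beta-2r\delta .\]
Comparing with Corollary \ref{cor_local}, we find
\[r\delta\leq6d\lambda-(2u-d)\beta+\theta\,\Phi=6d\lambda-\theta\,(u'\beta-\Phi).\]
Finally, $u'\beta-\Phi\geq2\lambda$ by Proposition \ref{prop_hodge}, and $\theta\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Here $u$ is an integer, so $u'=u$ and $\theta=2-d/u$. Proposition \ref{prop_final} gives
\[\delta\leq\frac{6d-4+2d/u}{d-1}\,\lambda=\Big(6+\frac2{d-1}+\frac{2d}g\Big)\lambda .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all_genera}]
By (\ref{eq_eta}), we have $2-\theta=(d+2\eta)/u'\leq(d+4)/u$. Since $\lambda\geq0$, Proposition \ref{prop_final} gives
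\[\delta\leq\frac{6d-4+(2d+8)/u}{d-1}\,\lambda=\Big(6+\frac2{d-1}+\frac{2d+8}g\Big)\lambda .\qedhere\]
\end{proof}

\end{document}
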